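\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\A}{\mathcal{A}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Short proofs for node-weighted prize-collecting Steiner tree
on planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pagestyle{plain}
\maketitle

\begin{abstract}
Byrka, Lewandowski and Moldenhauer obtained a
Lagrangian-multiplier-preserving (LMP) $3$-approximation and a
$(2.88+\epsilon)$-approximation for the node-weighted prize-collecting
Steiner tree problem on planar graphs. We prove the first guarantee by two
short inductions, one on the instance and one that splits a solution at its
cut vertices. Changing only the choice of the moats that grow then gives an
LMP $2.8$-approximation, which implies the second guarantee. We solve no
linear program and call no earlier approximation algorithm.
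\end{abstract}

\section{Introduction}

A prize-collecting Steiner problem weighs the cost of a network against
penalties for the vertices that it fails to reach. In the node-weighted
prize-collecting Steiner tree problem (NWPCST) the costs lie on the vertices.
On general graphs this problem contains Set Cover, but on planar graphs it
can be approximated within a constant factor.

An algorithm is an \emph{LMP $\rho$-approximation} if the cost of its tree
plus $\rho$ times its penalty is at most $\rho$ times the optimum. This is
the form of guarantee that Lagrangian relaxation needs. Our aim is to obtain
it for planar NWPCST by an argument that is short and complete.

\subsection{Previous work}

Goemans and Williamson~\cite{GW95} gave a moat-growing $2$-approximation for
the prize-collecting tree problem with edge costs. For node costs on general
graphs, K\"onemann, Sadeghian and Sanit\`a~\cite{KSS} gave an LMP
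$O(\log n)$-approximation.

On planar graphs without penalties, Demaine, Hajiaghayi and Klein~\cite{DHK}
showed that moat growing has ratio at most $6$ for node costs, and
Moldenhauer~\cite{Mol} lowered the bound to $3$. Berman and
Yaroslavtsev~\cite{BY} reached $2.4$ by growing only selected moats. They
built on the \emph{pockets} that Goemans and Williamson~\cite{GW98} introduced
for planar feedback problems.

The closest work is that of Byrka, Lewandowski and Moldenhauer~\cite{BLM}.
Their LMP $3$-approximation for planar NWPCST prunes according to time stamps
on the terminals. Its analysis divides the dual solution into two parts. One
part pays for the tree, through a comparison with a run on a subgraph and
Moldenhauer's counting argument. The other pays for the omitted vertices,
which are partitioned into tight sets. Their $(2.88+\epsilon)$-approximation
adds threshold rounding, a guessing step that links two linear programs, and
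the algorithm of~\cite{BY}. They point out that their analysis depends on
growing all active moats, which obstructs selection rules like those
of~\cite{BY}. Their LMP algorithm was later applied to node-weighted
$k$-MST~\cite{BLS}. We know of no later simplification or improvement of these
two guarantees, which Table~\ref{tab} compares with ours.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & \textbf{Ratio} & \textbf{LMP} & \textbf{Solves an LP}\\ \hline
Primal-dual \cite{BLM} & $3$ & yes & no\\
With threshold rounding \cite{BLM} & $2.88+\epsilon$ & no & yes\\ \hline
Theorem~\ref{thm:three} & $3$ & yes & no\\
Theorem~\ref{thm:pocket} & $2.8$ & yes & no\\ \hline
\end{tabular}
\smallskip
\caption{Guarantees for NWPCST on planar graphs.}
\label{tab}
\end{table}

\subsection{Our contribution}

In Section~\ref{sec:three} we prove the LMP $3$-approximation guarantee
of~\cite{BLM} against the same dual program. We keep their growth phase but
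replace their pruning rule: after every growth step we recurse and then pass
to a minimal solution. Each growing moat then pays either for its neighbors in
the solution or for its own penalty, so no time stamps and no global partition
of the dual are needed. What remains is an edge count, which we prove by
splitting at cut vertices and applying Euler's bound.

This argument allows any family of active moats to grow. In
Section~\ref{sec:pocket} we grow only those inside a suitable $4$-cycle and
obtain the LMP ratio $14/5=2.8$. This replaces the whole rounding part
of~\cite{BLM}, including its use of~\cite{BY}. Appendix~\ref{app:forest}
recovers their $4$-approximation for the forest version.

Several ingredients are borrowed. The recursive form is the local ratio
technique~\cite{BBFR}, which Gutner~\cite{Gutner} applied to prize-collecting
Steiner problems with edge costs. The bound in Lemma~\ref{lem:count} is
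essentially Moldenhauer's~\cite{Mol}, although we prove it afresh. The idea of
growing inside a minimal pocket comes from~\cite{GW98,BY}.

Besides the Jordan curve theorem and polynomial-time planar
embedding~\cite{HT}, we use only two consequences of Euler's formula. A simple
planar graph on $n\ge1$ vertices has at most $3(n-1)$ edges, and a simple
bipartite planar graph on $n\ge2$ vertices has at most $2n-3$ edges.

\section{A recursive LMP 3-approximation algorithm}
\label{sec:three}

An instance consists of a planar graph $G=(V,E)$, a root $r$, costs
$w\colon V\to\mathbb{Q}_{\ge0}$ and penalties
$\pi\colon V\to\mathbb{Q}_{\ge0}$. We identify vertex sets with the subgraphs
they induce. A \emph{solution} is a connected set $F\subseteq V$ containing
$r$. Its value is $w(F)+\pi(V\setminus F)$, and $\OPT$ is the least value.

As in~\cite{BLM}, we assume that $w_r=0$ and that $w_v\pi_v=0$ for all $v$.
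This loses nothing, since every solution pays $w_r$ and the penalty of a
vertex can be moved to a new leaf of cost zero attached to it.

Write $\Gamma(S)$ for the set of vertices outside $S$ with a neighbor in $S$.
The dual program of~\cite{BLM} has a variable $y_S\ge0$ for each
$S\subseteq V\setminus\{r\}$ and maximizes $\sum_S y_S$ subject to
\begin{align}
\sum_{S:\,v\in\Gamma(S)}y_S&\le w_v &&\text{for all } v\in V,
\label{eq:vertex}\\
\sum_{S\subseteq X}y_S&\le\pi(X) &&\text{for all } X\subseteq V\setminus\{r\}.
\label{eq:set}
\end{align}
If $F$ is a solution, then every $S\subseteq V\setminus\{r\}$ either lies in
$V\setminus F$ or has $\Gamma(S)\cap F\ne\emptyset$. Hence
$\sum_S y_S\le\OPT$ for every feasible $y$.

\subsection{Algorithm}

A \emph{moat} is a component of the set of vertices of cost zero. A moat $S$
is \emph{active} if $r\notin S$ and $\pi(S)>0$. Thus every vertex of positive
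penalty lies in an active moat or in the root moat, the one containing $r$.

Let $\hG$ be the simple planar graph obtained by contracting each moat to one
vertex. Its vertices are the moats and the vertices of positive cost, and no
two moats are adjacent. We call a vertex of $\hG$ a \emph{Steiner vertex} if
it is neither an active moat nor the root moat.

A call on $(w,\pi)$ returns a solution $F$ and a vector $y$ as follows. Moats
and $\hG$ always refer to the input $(w,\pi)$ of the current call.
\begin{enumerate}
\item \emph{Stop.} If no moat is active, return the root moat and $y=0$.

\item \emph{Grow.} Select a nonempty family $\A$ of active moats. For each
$S\in\A$, subtract $\delta$ from the cost of every vertex of $\Gamma(S)$ and
from the penalty of one vertex $t_S\in S$ of positive penalty. Here $\delta>0$
is the largest number for which the resulting costs $w'$ and penalties $\pi'$
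are nonnegative.

\item \emph{Recurse.} Let $(F',y')$ be the output for $(w',\pi')$. Obtain $y$
from $y'$ by adding $\delta$ to $y'_S$ for every $S\in\A$.

\item \emph{Prune.} Let $R$ consist of the root moat and all active moats that
meet $F'\cup\Gamma(F')$. The union of $R$ with the image of $F'$ in $\hG$ is
connected. Take an inclusion-minimal connected subset $K$ of this union that
contains $R$. Return the preimage $F$ of $K$ in $G$, together with $y$.
\end{enumerate}

Each growth step turns a positive cost or penalty into zero, so there are at
most $|V|$ such steps. Each multiplies the common denominator of the data by
at most $|V|$, and $K$ can be found by greedy deletion. The algorithm
therefore runs in polynomial time whenever the selection of $\A$ does.

The pruning step guarantees three properties.
\begin{description}
\item[(P1)] Every vertex of $F\setminus F'$ has cost zero, and every vertex of
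$F'\setminus F$ has penalty zero. Indeed, only moats are added, and all of $R$
is kept.
\item[(P2)] Every active moat with a neighbor in $K$ belongs to $K$. Indeed,
that neighbor has positive cost and so lies in $F'$, which puts the moat
in~$R$.
\item[(P3)] If $x\in K$ is a Steiner vertex, then $K-x$ is disconnected and
each of its components meets $R$. Otherwise we could delete $x$, or a
component of $K-x$, contrary to minimality.
\end{description}

\subsection{Analysis}

\begin{theorem}
\label{thm:three}
Let $G$ be planar, and let every call select all active moats. Then the
algorithm returns a solution $F$ and a feasible dual solution $y$ with
\[
w(F)+3\,\pi(V\setminus F)\;\le\;3\sum_S y_S\;\le\;3\,\OPT .
\]
\end{theorem}

We first reduce the theorem to an edge count within a single call. For a call
that does not stop in Step~1, let $T=\A\cap K$ be the set of selected moats
that belong to the solution. Let $e$ be the number of edges of $\hG[K]$
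incident with~$T$.

\begin{lemma}
\label{lem:recursion}
Let $\rho\ge1$. If $e\le\rho|T|$ in every such call, then $y$ is feasible and
$w(F)+\rho\,\pi(V\setminus F)\le\rho\sum_S y_S$.
\end{lemma}

\begin{proof}
We use induction on the depth of the recursion. In Step~1, $y=0$ is feasible
and both sides are zero.

Otherwise, consider the passage from $(w',\pi',y')$ to $(w,\pi,y)$. The two
sides of~\eqref{eq:vertex} increase equally. Each $S\in\A$ that adds $\delta$
to the left side of~\eqref{eq:set} also adds $\delta$ to the right side,
through $t_S$. So $y$ is feasible.

Since $w'\le w$ and $\pi'\le\pi$, property (P1) and the induction hypothesis
give
\[
w'(F)+\rho\,\pi'(V\setminus F)\;\le\;w'(F')+\rho\,\pi'(V\setminus F')
\;\le\;\rho\sum_S y'_S .
\]
By (P2), the moats of $\A\setminus T$ have no neighbor in $F$, so
$w(F)=w'(F)+\delta e$. Also
$\pi(V\setminus F)=\pi'(V\setminus F)+\delta|\A\setminus T|$. Thus the left
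side increases by
\[
\delta e+\rho\delta|\A\setminus T|\;\le\;\rho\delta|\A|,
\]
and $\rho\delta|\A|$ is exactly the increase of the right side. \qed
\end{proof}

Planarity enters only through the next lemma.

\begin{lemma}
\label{lem:count}
Let $T$ be an independent set in a simple planar graph $H$, and let $e$ be the
number of edges incident with $T$. If all but at most two of the vertices
outside $T$ are cut vertices, then $e\le3|T|$.
\end{lemma}

\begin{proof}
By treating components separately, we may assume that $H$ is connected and has
at least two vertices. Let $c$ be the number of vertices outside $T$ that are
not cut vertices. We prove by induction on the number of vertices, for every
value of $c$, that
\begin{equation}
e\;\le\;3|T|+2(c-2).
\label{eq:count}
\end{equation}

Suppose that some $x\notin T$ is a cut vertex. Split $H$ into two smaller
connected graphs $H_1,H_2$ that share only $x$. This partitions $T$ and the
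edges. Every other cut vertex of $H$ is a cut vertex of its own part, so the
corresponding numbers $c_1,c_2$ satisfy $c_1+c_2\le c+2$. Hence
$(c_1-2)+(c_2-2)\le c-2$, and adding the bounds for $H_1$ and $H_2$
gives~\eqref{eq:count}.

Otherwise exactly $c$ vertices lie outside $T$. If $T=\emptyset$, then $e=0$
and $c\ge2$. If $T\ne\emptyset$, then Euler's bound for the bipartite graph of
the edges at $T$ gives $e\le2(|T|+c)-3\le3|T|+2(c-2)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:three}]
As all active moats are selected, the vertices of $K\setminus T$ are the root
moat and Steiner vertices. The latter are cut vertices of $\hG[K]$ by (P3).
So Lemma~\ref{lem:count} gives $e\le3|T|$, and Lemma~\ref{lem:recursion}
applies with $\rho=3$. \qed
\end{proof}

\section{Combination with a pocket rule}
\label{sec:pocket}

The constant in Lemma~\ref{lem:count} is approached when two members of $T$
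have many common neighbors, each carrying a leaf in $T$. In a drawing, nearly
all of these leaves are enclosed by $4$-cycles. We avoid this configuration by
growing only inside an innermost such cycle.

\subsection{Selecting the moats}

Draw $\hG$ in the plane with the root moat on the outer face. Consider a
$4$-cycle $sutv$ in which $s$ and $t$ are active moats. Then $u$ and $v$ have
positive cost, so the root moat is not on the cycle and lies outside it. Call
the cycle a \emph{pocket} if some active moat lies strictly inside it.

The \emph{pocket rule} is the following. If there is no pocket, select all
active moats. Otherwise choose a pocket $C$ with the fewest active moats
inside it, and select those moats. There are only $O(|V|^4)$ cycles to
inspect.

\begin{theorem}
\label{thm:pocket}
Let $G$ be planar, and let every call use the pocket rule. Then the algorithm
returns a solution $F$ and a feasible dual solution $y$ with
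\[
w(F)+\tfrac{14}{5}\,\pi(V\setminus F)\;\le\;\tfrac{14}{5}\sum_S y_S
\;\le\;\tfrac{14}{5}\,\OPT .
\]
In particular, planar NWPCST has a deterministic polynomial-time
$2.8$-approximation algorithm.
\end{theorem}

\subsection{Analysis}

We show that the rule excludes the configuration above, and that the edge
count then improves.

\begin{lemma}
\label{lem:common}
Under the pocket rule, no two moats of $T$ have three common neighbors in $K$.
\end{lemma}

\begin{proof}
Suppose that $p,q\in T$ do. Of the three resulting paths from $p$ to $q$, two
form a $4$-cycle $C'$ that encloses the middle vertex $x$ of the third. Being
adjacent to a moat, $x$ is a Steiner vertex. By (P3), some component of $K-x$
avoids $C'$ and meets $R$. This component contains a neighbor of $x$, so it
lies inside $C'$. The root moat lies outside $C'$, so the component contains
an active moat.

Thus $C'$ is a pocket, and the rule did choose some pocket $C$. Since $p$ and
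$q$ are inside $C$, the cycle $C'$ lies in the closed disc bounded by $C$. The
active moats inside $C'$ therefore belong to $\A\setminus\{p,q\}$,
contradicting the choice of $C$. \qed
\end{proof}

\begin{lemma}
\label{lem:better}
In Lemma~\ref{lem:count}, suppose also that no two vertices of $T$ have three
common neighbors. Then $e\le\frac{14}{5}|T|$.
\end{lemma}

\begin{proof}
Repeat the proof of Lemma~\ref{lem:count} with~\eqref{eq:count} replaced by
\[
5e\;\le\;14|T|+9(c-2).
\]
The new hypothesis passes to subgraphs, so the splitting step and the case
$T=\emptyset$ are unchanged. In the remaining case $T\ne\emptyset$, exactly
$c$ vertices lie outside $T$, and $e\le2|T|+2c-3$ as before.

For a second bound, keep only the edges at $T$ and their ends, and contract
each vertex outside $T$ into one of its neighbors. This leaves a loopless
planar multigraph on $T$ with at least $e-c$ edges. Parallel edges come from
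distinct common neighbors, so all multiplicities are at most two. Hence
$e\le c+6(|T|-1)$. Adding four times the first bound to the second gives
$5e\le14|T|+9c-18$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:pocket}]
By Lemma~\ref{lem:recursion} it suffices to show $e\le\frac{14}{5}|T|$ in each
call. If there is no pocket, then (P3) and Lemma~\ref{lem:common} let us apply
Lemma~\ref{lem:better} to $\hG[K]$.

Otherwise let $C=sutv$ be the chosen pocket, and let $H$ be induced by the
vertices of $K$ on or inside $C$. Every vertex of $H$ inside $C$ keeps all its
edges from $\hG[K]$. Such a vertex $x$ is either in $T$ or a Steiner vertex.
In the second case it has neighbors in two components of $K-x$ by (P3), so it
is a cut vertex of $H$.

It remains to deal with the vertices on $C$. If $u\in K$, then $s\in K$ by
(P2), and we contract the edge $su$. Likewise, if $v\in K$, we contract $tv$.
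We discard any parallel edges. At most two vertices of $C$ now remain, and the
cut vertices inside $C$ are still cut vertices. The moats $s$ and $t$ have no
neighbor in $T$, so the contractions neither change $e$ nor create common
neighbors of vertices of $T$. By Lemma~\ref{lem:common},
Lemma~\ref{lem:better} applies to the contracted graph and gives
$e\le\frac{14}{5}|T|$. \qed
\end{proof}

\appendix

\section{A 4-approximation for the forest version}
\label{app:forest}

In the forest version there is no root, and the penalties belong to
\emph{demands}, which are pairs of vertices. A solution is any
$F\subseteq V$. It pays $w(F)$ plus the penalties of the demands whose ends
are not joined in $G[F]$. The ratio $4$ was obtained in~\cite{BLM} with the
method of Hajiaghayi and Jain~\cite{HJ}. Here it follows from
Lemma~\ref{lem:count} and a local ratio step in the manner of~\cite{Gutner}.

\begin{theorem}
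The forest version has a polynomial-time $4$-approximation algorithm on planar
graphs.
\end{theorem}

\begin{proof}
By attaching leaves, we may assume that the ends of all demands have cost
zero. Call a moat $S$ active if it contains exactly one end of some demand
$d_S$ of positive penalty. If no moat is active, the vertices of cost zero
form a solution of value zero. Otherwise let $\A$ be the family of all active
moats. Perform Step~2 with $d_S$ in place of $t_S$, and recurse to get $F'$.

To prune, start from the image of $F'$ in $\hG$ together with all moats.
Delete vertices outside $\A$ one at a time, as long as this can be done
without separating two active moats that are connected. Return the set $F$
consisting of the surviving vertices of positive cost and all vertices of cost
zero. Every demand of positive penalty that $F'$ connects is connected by $F$,
since its ends lie in one moat or in two active moats. So pruning does not
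increase the value under $(w',\pi')$.

Every surviving vertex outside $\A$ is a cut vertex of the pruned subgraph of
$\hG$, so Lemma~\ref{lem:count} gives
$\sum_{S\in\A}|F\cap\Gamma(S)|\le3|\A|$. Passing from $(w',\pi')$ to $(w,\pi)$
therefore raises the value of $F$ by at most
$3\delta|\A|+\delta|\A|=4\delta|\A|$. It raises the optimum by at least
$\delta|\A|$, because for each $S\in\A$ every solution buys a vertex of
$\Gamma(S)$ or pays for $d_S$. The ratio follows by induction. Each growth
step again turns a positive cost or penalty into zero, so the running time is
polynomial. \qed
\end{proof}

\end{document}
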